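\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\Afn}{\mathcal{A}_f^{n}}
\newcommand{\Rf}{\mathcal{R}_f}
\newcommand{\Nf}{\mathcal{N}_f}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ua}{\mathcal{U}^{a}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fib}{\mathcal{Z}}
\newcommand{\z}{\hat{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\title[Parabolic leaves and tame laminations]{Parabolic leaves and tame laminations\\ of Cremer and Siegel quadratic polynomials}
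\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Lyubich--Minsky lamination of a quadratic polynomial with a
Cremer or Siegel cycle, for every rotation number. All leaves other than the
Siegel disks are parabolic, and the affine lamination is locally compact. This
proves a conjecture of Cabrera and Kawahira in its strongest form.

The reason is that the filled Julia set becomes dense under magnification at
every point of the postcritical set. For polynomials whose critical points lie
in the Julia set and whose postcritical backward orbits are irregular, we show
that this property is equivalent to local compactness.
\end{abstract}

\maketitle

\section{Introduction}

Lyubich and Minsky \cite{LM} proposed an analogue, for a rational map $f$, of the
hyperbolic three-manifold of a Kleinian group. They start from the \emph{regular
leaf space} $\Rf$, a union of Riemann surfaces made of backward orbits, and
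complete its parabolic leaves to an \emph{affine orbifold lamination} $\Af$.
(The definitions are recalled in Section \ref{sec:prelim}.)

They asked whether $\Af$ is locally compact. This is the hypothesis under which
Kaimanovich and Lyubich \cite{KL} construct conformal and harmonic measures on
the lamination. It holds for geometrically finite and for Feigenbaum-like maps,
but Kahn, Lyubich and Rempe \cite{KLR} showed that it can fail, even in the
quadratic family. Between these results lie the quadratic polynomials with an
irrationally indifferent cycle, which we call \emph{neutral}. Their critical
orbit is recurrent and accumulates on a continuum, and their Julia set need not
be locally connected. We show that their laminations are nevertheless tame.

\begin{thm}[Local compactness]\label{thm:main}
The lamination $\Af$ of every neutral quadratic polynomial $f$ is locally compact.
More precisely, the completion adds no points, and $\Af$ is homeomorphic to an
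open subset of the space of backward orbits of $f$.
\end{thm}

This is tied to the \emph{type problem} of \cite[\S 4, \S 10]{LM}, which asks
when leaves other than rotation domains can be hyperbolic. The first examples
are in \cite{KLR}; they require the postcritical set to contain a whole (little)
Julia set. Cabrera and Kawahira \cite{CK} asked whether an irrationally
indifferent fixed point can also produce such leaves. They proved that a
quadratic Siegel disk of bounded type does not, and conjectured that there is at
least one quadratic Cremer polynomial without hyperbolic leaves. In fact no
neutral quadratic polynomial has such leaves.

\begin{thm}[Type of the leaves]\label{thm:type}
Let $f$ be a neutral quadratic polynomial. Then every leaf of $\Rf$ is parabolic,
except for the invariant lifts of the Siegel disks, if there are any. A backward
orbit in $\C$ is irregular if and only if it lies in the postcritical set.
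\end{thm}

\begin{remark}
Attracting and parabolic cycles were already understood; see
\cite[Proposition 4.5]{LM} and \cite[\S 1]{KLR}. Hence the phenomena of
\cite{KLR} can occur for a quadratic polynomial only when all its cycles in $\C$
are repelling.
\end{remark}

Both theorems come from a statement about the Julia set. A compact subset $X$ of
the filled Julia set $K$ is \emph{uniformly deep} if for every $\eps>0$ there is
$r>0$ such that
\[
 \dist(z,K)\le\eps|z-x|\qquad\text{whenever $x\in X$ and $|z-x|<r$.}
\]

\begin{thm}[Depth of the postcritical set]\label{thm:deep}
The postcritical set of every neutral quadratic polynomial is uniformly deep.
\end{thm}

In particular, magnifications of a quadratic Cremer Julia set around the Cremer
point, or around any other point of the postcritical set, converge to the whole
plane. For Siegel disks of bounded type, Theorem \ref{thm:deep} is due to McMullen
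\cite{McS}, in a stronger quantitative form. It is noted in \cite{CK} that no
Cremer example was known to the authors.

We pass from Theorem \ref{thm:deep} to the lamination by the following criterion.
It contains a partial converse to \cite[Theorem 1.3]{KLR}.

\begin{thm}[Depth, type and local compactness]\label{thm:criterion}
Let $f$ be a polynomial whose finite critical points lie in the Julia set, and let
$P\subset\C$ be its postcritical set. The following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is uniformly deep.
\item[(b)] All backward orbits in $P$ are irregular, and all leaves that meet the
Julia set are parabolic.
\item[(c)] All backward orbits in $P$ are irregular, and $\Af$ is locally compact.
\end{enumerate}
\end{thm}

\subsection*{Related work}
Our proof of Theorem \ref{thm:deep} rests on the uniform bounds of Dudko and
Lyubich \cite{DL}, stated below as Theorem \ref{thm:DL}. We work with the circle
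map induced on the outside of a hedgehog, a device due to P\'erez-Marco \cite{PM}.
That the bounds of \cite{DL} give real bounds for this circle map is known; see
Dudko and Lim \cite{DLim}. They also prove an angular control of all bubbles, of
which Lemmas \ref{lem:scales} and \ref{lem:triangles} give a weak form with a short
direct proof. Rescaled limits at the critical value are studied by Dudko, Lim and
Lyubich \cite{DLL}. We need all points of the postcritical set at all scales, and
we do not use the results of \cite{DLim,DLL}. Deducing parabolicity from depth is
the method of \cite{CK}, which builds on \cite[Lemma 4.4]{LM}.

We do not settle the type problem for infinitely renormalizable quadratic
polynomials without \emph{a priori} bounds, or for neutral polynomials of higher
degree.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results that we quote.

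\subsection*{Basic definitions}
We write $\HH$ for the upper half-plane, $D(z,r)$ for a Euclidean disk and $|I|$
for the length of an interval. For a full nondegenerate continuum $X\subset\C$,
the density of the hyperbolic metric of $\C\setminus X$ is denoted $\rho_X$.

Let $f$ be a polynomial of degree at least two, with Julia set $J$, filled Julia
set $K$ and basin of infinity $\Omega=\C\setminus K$. The \emph{postcritical set}
$P$ is the closure of the forward orbits of the finite critical values. Let $Q$ be
the union of $P$ and the bounded components of $\C\setminus P$.

We only consider maps with $P\subset J$. Then $K$ is connected,
$f:\Omega\to\Omega$ is a covering, $f(Q)\subset Q\subset K$ and
$\partial Q\subset P$. A compact set $X\subset K$ is uniformly deep if and only if
\begin{equation}\label{eq:deep}
 \frac{\dist(z,K)}{\dist(z,X)}\to0\qquad\text{as $z\in\Omega$ tends to $K$.}
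\end{equation}

\subsection*{Natural extension and regular leaf space}
The backward orbits $\z=(z_0,z_{-1},\dots)$ of $f$ in $\Ch$ form a compact
metrizable space $\Nf$, on which $f$ induces a homeomorphism $\hat f$. We put
$\pi_{-n}(\z)=z_{-n}$. The \emph{invariant lift} $\hat X$ of a set $X$ consists of
the backward orbits that stay in $X$.

A domain containing $z_0$ is \emph{univalent along} $\z$ if each $f^n$ maps the
component of its $n$-th preimage containing $z_{-n}$ injectively. The point $\z$
is \emph{regular} if, for some $m$, a neighborhood of $z_{-m}$ is univalent along
$\hat f^{-m}(\z)$. The regular points form $\Rf$, and the path component $L(\z)$ of
$\z$ in $\Rf$ is its \emph{leaf}. The maps $\pi_{-n}$, for large $n$, serve as
charts on the leaves. We use the following facts from \cite[\S 3]{LM}.
\begin{itemize}
\item Each leaf of a polynomial is isomorphic to the plane (\emph{parabolic}) or to
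the disk (\emph{hyperbolic}), and $\hat f$ maps leaves isomorphically to leaves.
\item The invariant lift of a cycle of Siegel disks consists of hyperbolic leaves.
\item The point $\hat\infty$ is irregular. Repelling periodic orbits are regular.
\item A simply connected domain $B\subset\C\setminus P$ is univalent along all
backward orbits of its points. Hence $\pi_0^{-1}(B)$ is the product of $B$ with
the fiber over any of its points, and all finite backward orbits outside $\hat P$
are regular.
\end{itemize}

\subsection*{The lamination $\Af$}
Let $\U$ be the space of nonconstant meromorphic functions on $\C$, with the
topology of locally uniform convergence. Let $\Ua$ be its quotient by
precomposition with the maps $w\mapsto\lambda w$, $\lambda\ne0$. The quotient map
is open, so $\Ua$ is first countable. If both $\psi^k$ and
$w\mapsto\psi^k(\lambda_kw)$ converge in $\U$, then $\lambda_k$ stays away from
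$0$ and $\infty$. So $\Ua$ is Hausdorff.

Let $\Afn$ be the union of the parabolic leaves. For $\z\in\Afn$, choose an
isomorphism $\varphi:\C\to L(\z)$ with $\varphi(0)=\z$. The classes of the
functions $\pi_{-m}\circ\varphi$, $m\ge0$, form a point $\iota(\z)$ in the inverse
limit of $\Ua$ under postcomposition with $f$. By definition, $\Af$ is the closure
of $\iota(\Afn)$ in this inverse limit. The map $\iota$ commutes with the shifts,
and evaluation at $0$ gives a continuous map $e:\Af\to\Nf$ with
$e\circ\iota=\id$.

\begin{thm}[{\cite[Theorem 1.3]{KLR}}]\label{thm:KLR}
If a hyperbolic leaf of $\Rf$ contains a backward orbit in the Julia set, then
$\Af$ is not locally compact.
\end{thm}

\subsection*{Auxiliary results}
For a holomorphic map $\Psi:\HH\to\HH$, let $\|\Psi'(w)\|\le1$ be the norm of its
derivative in the hyperbolic metric. Let $\omega(w,I)$ be the harmonic measure of
$I\subset\R$ seen from $w\in\HH$. The next three statements are standard
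consequences of Koebe's theorem, the Schwarz lemma and the maximum principle,
respectively.

\begin{lem}[Classical estimates]\label{lem:classical}
\leavevmode
\begin{enumerate}
\item If $X$ is a full nondegenerate continuum, then
$\rho_X(z)\asymp1/\dist(z,X)$ on bounded subsets of $\C\setminus X$.
\item For every $d$ there is $\tau<1$ with the following property. If
$\Psi:\HH\to\HH$ is univalent and $\Psi(w)$ is within hyperbolic distance $d$ of
$\HH\setminus\Psi(\HH)$, then $\|\Psi'(w)\|\le\tau$.
\item If $\Psi:\HH\to\HH$ is holomorphic and extends continuously to a real
increasing function on an open interval $I$, then
$\omega(\Psi(w),\Psi(I))\ge\omega(w,I)$.
\end{enumerate}
\end{lem}

If $\Psi$ in (3) is univalent, then it extends by reflection to a univalent map on
the slit plane $\C_I=\C\setminus(\R\setminus I)$.

\subsection*{Neutral fixed points}
For irrational $\theta\in(0,1)$, put $f_\theta(z)=e^{2\pi i\theta}z+z^2$. Let
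$p_n/q_n$ be the continued fraction convergents of $\theta$, and let
$\ell_n=|q_n\theta-p_n|$. For $n\ge1$,
\begin{equation}\label{eq:cf}
 2\ell_{n+2}<\ell_n,\qquad\text{and}\qquad
 \dist(k\theta,\Z)\ge\ell_n\quad\text{for }0<k<q_{n+1}.
\end{equation}

If $\theta$ has bounded type, then $f_\theta$ has a Siegel disk $Z$ bounded by a
Jordan curve through the critical point, and $f_\theta|\overline Z$ is conjugate
to the rotation by $\theta$ \cite{D}. An arc of $\partial Z$ has \emph{level $n$}
if it corresponds to an arc of length $\ell_n$ in $\R/\Z$ under this conjugacy.

\begin{thm}[Uniform bounds {\cite[Theorems 1.1 and 1.2]{DL}}]\label{thm:DL}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $W$ with the following property. Let $\theta$
have bounded type, and let $I_-,I,I_+$ be consecutive arcs of $\partial Z$ of the
same level. Then the family of curves outside $Z$ that join $I$ to
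$\partial Z\setminus(I_-\cup I\cup I_+)$ has extremal width at most $W$.
\item For every irrational $\theta$, there is a full continuum that contains the
critical point and is mapped homeomorphically onto itself by $f_\theta$.
\end{enumerate}
\end{thm}

\subsection*{Quadratic-like maps and renormalization}
Let $f(z)=z^2+c$ have an irrationally indifferent cycle of period $p$.
Classically, $P\subset J$, the boundaries of Siegel disks lie in $P$, and every
bounded Fatou component is eventually mapped to a Siegel disk of this cycle; see
\cite{M}.

By the tuning theorem of Douady and Hubbard \cite{DH,H}, the map $f^p$ has a
quadratic-like restriction with connected filled Julia set $K_0\ni0$. Near $K_0$,
it is conjugate by a quasiconformal map $\chi$ to some $f_\theta$ with $\theta$
irrational. Any two of the sets $K_i=f^i(K_0)$, $0\le i<p$, have at most one point
in common \cite[Theorem 7.3]{McR}.

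\begin{lem}[Filling in the postcritical set]\label{lem:Q}
If $f$ is a neutral quadratic polynomial, then $Q$ is the union of $P$ and the
Siegel disks of $f$.
\end{lem}

\begin{proof}
Let $P_0$ be the closure of $\{f^{pk}(0):k\ge0\}$. By Theorem \ref{thm:DL}(2),
$f^p$ is injective on $P_0$. Hence $f$ is injective on each of the sets
$f^i(P_0)\subset K_i$, $0\le i<p$, and these cover $P$. So if $x\ne0$ and both $x$
and $-x$ lie in $P$, then $f(x)$ belongs to two of the $K_i$. There are only
finitely many such $x$.

Each Siegel disk is a bounded component of $\C\setminus P$. Conversely, such a
component lies in $K$ and has boundary in $J$, so it is a Fatou component. If it
were not periodic, one of its forward images would be $-Z$ for a Siegel disk $Z$.
Then both $\partial Z$ and $-\partial Z$ would lie in $P$, which we have just
excluded.
\end{proof}

\section{Depth of the Postcritical Set}\label{sec:deep}

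Until the last proof of this section, $f=f_\theta$ with $\theta$ irrational. We
will show that every backward orbit outside a hedgehog is contracted to zero in the
hyperbolic metric. We begin by transferring Theorem \ref{thm:DL} to a model in the
half-plane that exists for every $\theta$.

\begin{prop}[External model]\label{prop:model}
There are
\begin{itemize}
\item a full continuum $H$ with $f(H)\subset H$, containing $0$ and the critical
point;
\item a holomorphic covering $\Pi:\HH\to\C\setminus H$ whose deck group consists of
the integer translations;
\item a univalent map $\Phi:\HH\to\HH$; and
\item an increasing homeomorphism $h:\R\to\R$ with $h(0)=0$ and $h(x+1)=h(x)+1$,
\end{itemize}
with the following properties. Put $g(x)=h^{-1}(h(x)+\theta)$, and say that an
interval $I$ has \emph{level $n$} if $|h(I)|=\ell_n$.
\begin{enumerate}
\item[(a)] $f\circ\Pi\circ\Phi=\Pi$ and $\Phi(w+2)=\Phi(w)+1$.
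\item[(b)] $\Phi$ extends continuously to $(0,1)$, where it equals $g$.
\item[(c)] Adjacent intervals $I,I'$ of the same level $n\ge3$ satisfy
$|I|\le C_0|I'|$, where $C_0=e^{\pi W}$.
\end{enumerate}
\end{prop}

By \eqref{eq:cf}, an interval of level $n$ contains two adjacent intervals of level
$n+2$, starting from either of its endpoints. So (c) implies, for $n\ge3$,
\begin{equation}\label{eq:decay}
 |I|\le\frac{C_0}{1+C_0}\,|I'|
\end{equation}
whenever $I\subset I'$ have levels $n+2$ and $n$ and share an endpoint.

\begin{proof}
\emph{Bounded type.} Take $H=\overline Z$. Let
$\beta:\{|\zeta|>1\}\to\C\setminus H$ be the conformal isomorphism whose boundary
value at $1$ is the critical value, and put $\Pi(w)=\beta(e^{-2\pi iw})$. Then
$\Pi$ extends to a covering $\R\to\partial Z$. The conjugacy to the rotation gives
a map $h$ for which $g$ is a lift of $(f|\partial Z)^{-1}$.

The map $f:\C\setminus f^{-1}(H)\to\C\setminus H$ is an unbranched double covering
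of punctured disks. So $\Pi$ has two lifts under $f$, each a universal covering of
$\C\setminus f^{-1}(H)$ with deck group $2\Z$. One of them takes $(0,1)$ into
$\partial Z$. Let $\Phi$ be a lift of this one under $\Pi$. The inclusion
$\C\setminus f^{-1}(H)\to\C\setminus H$ induces an isomorphism of fundamental
groups, so $\Phi$ is univalent and satisfies (a). After adding an integer, it also
satisfies (b).

To prove (c), let $I$ have level $n\ge3$ and let $I_\pm$ be its neighbors. Lengths
in $\R/\Z$ are harmonic measures seen from $\infty$ in $\Ch\setminus H$. In the
smaller domain $\Ch\setminus f^{-1}(H)$, the arc $\Pi(g(I))$ is one of two symmetric
halves of $f^{-1}(\Pi(I))$, so its harmonic measure is $|I|/2$. Thus
$|g(I)|\ge|I|/2$. By \eqref{eq:cf}, $\dist(\theta,\Z)\ge\ell_1>2\ell_n$. Therefore
$g(I)$ is disjoint from $I_-\cup I\cup I_+$ modulo $\Z$, and the remaining arc of
$\R/\Z$ has length at least $|I|/2$.

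Suppose that $|I_+|<|I|$. The half-circles centered at the midpoint of $I_+$, with
radii between $|I_+|/2$ and $|I|/2$, join $I$ to that remaining arc. They fill a
region on which $\Pi$ is injective, and their extremal width is
$\pi^{-1}\log(|I|/|I_+|)$. By Theorem \ref{thm:DL}(1), $|I|\le C_0|I_+|$. The same
argument applies to $I_-$.

\emph{General case.} Let $\theta_k$ have the same first $k$ partial quotients as
$\theta$, followed by ones. Denote the corresponding objects by
$H_k,\beta_k,h_k,g_k,\Phi_k$. Then $\ell_n(\theta_k)\to\ell_n$ for every $n$.

By \eqref{eq:decay}, the lengths of the intervals of level $n$ tend to zero as
$n\to\infty$, uniformly in $k$. For fixed $n$, they are at least $C_0^{-N}/N$,
where $N=\lceil1/\ell_n(\theta_k)\rceil$, because $N$ consecutive ones cover a unit
interval. So the maps $h_k$ and $h_k^{-1}$ are equicontinuous. Along a subsequence,
$h_k$ converges uniformly to a homeomorphism $h$. Then $g_k\to g$, and (c) persists
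in the limit.

The reflected maps $\Phi_k$ on $\C_{(0,1)}$ omit two real half-lines, and they
converge to $g$ on $(0,1)$. Hence they converge to a univalent map $\Phi$
satisfying (b).

The continua $H_k$ are uniformly bounded and have diameter at least $1/2$. So we
may assume that $\beta_k$ converges to a univalent map $\beta$. Let $H$ be the
complement of its image, and put $\Pi(w)=\beta(e^{-2\pi iw})$. Then (a) holds. Each
compact subset of $\C\setminus H$ is disjoint from $H_k$ for large $k$, so $H$
contains $0$ and the critical point.

Finally, by (a) and the injectivity of $\Phi$, the points $\Pi(\Phi(w))$ and
$\Pi(\Phi(w+1))$ are distinct. They are thus the two preimages of $\Pi(w)$. Both lie
outside $H$, and therefore $f(H)\subset H$.
\end{proof}

It follows that $P\subset H\subset K$, and the last paragraph of the proof shows
that
\begin{equation}\label{eq:image}
 \Phi(\HH)=\Pi^{-1}\bigl(\C\setminus f^{-1}(H)\bigr).
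\end{equation}
For $j\in\Z$, put $\Phi_j(w)=\Phi(w-j)+j$. This map represents a branch of $f^{-1}$,
and it equals $g$ on $(j,j+1)$. The two branches correspond to the two parities of
$j$.

The integers play the role of the critical value. The next lemma shows that no
scales are skipped there, however large the partial quotients are. Let $s_n$ be the
length of the interval of level $n$ with left endpoint $0$.

\begin{lem}[Scales at the critical value]\label{lem:scales}
There is $C_1$ such that $s_n\le C_1s_{n+1}$ for all $n\ge3$.
\end{lem}

\begin{proof}
Let $J_-$ and $J_+$ be the intervals of level $n$ to the left and right of $0$, and
put $q=q_{n+1}$. By \eqref{eq:cf}, for $0<k<q$ the interior of $g^k(J_-\cup J_+)$
lies in an interval $(j_k,j_k+1)$ with $j_k\in\Z$. Define
\[
 \Gamma=\Phi_{j_{q-1}}\circ\dots\circ\Phi_{j_1}-p_{n+1},\qquad
 G_+=\Gamma\circ\Phi_0,\qquad G_-=\Gamma\circ\Phi_{-1}.
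\]
The maps $G_\pm:\HH\to\HH$ are univalent, and on the interior of $J_\pm$ they agree
with $G=g^q-p_{n+1}$. Each $x\in\R$ and its image $G(x)$ bound an interval of level
$n+1$. Since $\Phi_{-1}(w)=\Phi(w-1)$, the images of the half-disk
$\HH\cap D(0,1/2)$ under $G_+$ and $G_-$ are disjoint.

Put $s=(C_0+C_0^2)s_{n+1}$ and $t=\min|J_\pm|\ge s_n/C_0$. We must bound $t/s$, so we
may assume that $t>4s$. If $s\le|x|\le t$, then the segment between $0$ and $x$
contains two consecutive intervals of level $n+1$ starting from $x$. Property (c)
then gives
\[
 (1+C_0)^{-1}\le G(x)/x\le1+C_0.
\]
In particular, $G_+$ extends to a holomorphic map from $\C_{(s,t)}$ to
$\C\setminus(-\infty,0]$.

Consider the sectors
\begin{align*}
 S_+&=\{w:\ 2s<|w|<t/2,\ 0<\arg w<3\pi/4\},\\
 S_-&=\{w:\ 2s<|w|<t/2,\ \pi/4<\arg w<\pi\}.
\end{align*}
For $w\in S_+$, the hyperbolic distance from $w$ to $|w|$ in $\C_{(s,t)}$ is bounded
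by an absolute constant. By the Schwarz lemma, there is $C$, depending only on
$C_0$, with $C^{-1}\le|G_+(w)/w|\le C$ on $S_+$. The same holds for $G_-$ on $S_-$.

Let $\Lambda=\log(t/4s)$, and assume that $\Lambda>2\log C$. The radial segments of
each sector form a family of extremal width $3\pi/(4\Lambda)$. The two image
families lie in disjoint parts of $\HH$, and all their curves cross the half-annulus
$2sC<|\zeta|<t/(2C)$. Therefore
\[
 2\cdot\frac{3\pi}{4\Lambda}\le\frac{\pi}{\Lambda-2\log C}.
\]
This gives $\Lambda\le6\log C$.
\end{proof}

Write $d(x)=\min(x,1-x)$. For $0<\eps<1$, consider the flat triangle
\[
 \Delta_\eps=\{x+iy:\ 0<x<1,\ 0<y<\eps\,d(x)\}.
\]

\begin{lem}[Images of triangles]\label{lem:triangles}
For every $\eps$ there is $\eps'>0$ such that
$\Phi(\Delta_\eps)\supset g(0)+\Delta_{\eps'}$.
\end{lem}

\begin{proof}
Let $\gamma=g-g(0)$, an increasing homeomorphism of $[0,1]$. We claim that, for some
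$c>0$,
\begin{equation}\label{eq:derivative}
 d(x)\,\gamma'(x)\ge c\,d(\gamma(x))\qquad(0<x<1).
\end{equation}
For small $x$, choose $n$ with $s_{n+1}<x\le s_n$. By Lemma \ref{lem:scales} and
Koebe's theorem, $\gamma$ has bounded distortion on $[s_{n+2},s_n]$, and
$s_n\le C_1x$. Also, $g$ preserves levels, so \eqref{eq:decay} applies to the
intervals $g([0,s_{n+2}])\subset g([0,s_n])$. Hence
\[
 \gamma(x)\le\gamma(s_n)\le(1+C_0)\bigl(\gamma(s_n)-\gamma(s_{n+2})\bigr)
 \le\mathrm{const}\cdot x\,\gamma'(x).
\]
By (c), the interval of level $n$ with right endpoint $1$ has length comparable to
$s_n$, so the same argument works near $1$. On compact subsets of $(0,1)$, the claim
holds because $\gamma'>0$.

The upper half of the disk $D(x,\eps d(x)/2)$ lies in $\Delta_\eps$. By Koebe's
$1/4$-theorem and \eqref{eq:derivative}, its image under $\Phi$ contains the upper
half of the disk of radius $c\eps\,d(\gamma(x))/8$ around $g(x)$. So we can take
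$\eps'=c\eps/8$.
\end{proof}

\begin{lem}[Definite contraction]\label{lem:definite}
For all $\eps$ and $Y$ there is $\tau<1$ such that $\|\Phi'(w)\|\le\tau$ whenever
$w\notin\Delta_\eps+2\Z$ and $\im\Phi(w)\le Y$.
\end{lem}

\begin{proof}
The set $B=\HH\setminus\Phi(\HH)$ is invariant under integer translations. It is not
empty: otherwise $\Phi$ would be an automorphism of $\HH$, hence affine of slope
$1/2$ by (a), and this contradicts (b).

The set $f^{-1}(H)$ is connected, because $H$ is connected and contains the critical
value. The function $\im\Pi^{-1}$, extended by zero on $H$, is continuous. By
\eqref{eq:image}, there is thus $y_0>0$ such that $B$ has points of every height
$y\in(0,y_0]$.

Let $\zeta=\Phi(w)$. By Lemma \ref{lem:triangles} and the injectivity of $\Phi$,
neither $\zeta$ nor any point of $B$ lies in $g(0)+\Delta_{\eps'}+\Z$. A point of
height $y$ outside these triangles is within horizontal distance $y/\eps'$ of
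$g(0)+\Z$. So if $\im\zeta\le y_0$, then $B$ contains a point of the same height
within hyperbolic distance $2/\eps'$ of $\zeta$. If $y_0\le\im\zeta\le Y$, then the
distance from $\zeta$ to $B$ is bounded by compactness modulo $\Z$. Now apply Lemma
\ref{lem:classical}(2).
\end{proof}

We can now follow a backward orbit $\z$ in $\C\setminus H$. Choose $w_0$ with
$\Pi(w_0)=z_0$. Given $w_n=x_n+iy_n$, there is a unique integer $j_n$ such that
\[
 -\tfrac12\le x_n-j_n<\tfrac32\qquad\text{and}\qquad\Pi(\Phi_{j_n}(w_n))=z_{-(n+1)}.
\]
Put $w_{n+1}=\Phi_{j_n}(w_n)$.

\begin{prop}[Contraction along all backward orbits]\label{prop:contraction}
For every backward orbit in $\C\setminus H$, we have
$\prod_{n\ge0}\|\Phi_{j_n}'(w_n)\|=0$.
\end{prop}

\begin{proof}
Suppose not. Then the factors tend to $1$. The heights $y_n$ are bounded, since the
backward orbit is bounded. By Lemma \ref{lem:definite}, for every $\eps$ we have
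$w_n-j_n\in\Delta_\eps$ for all large $n$. That is,
\begin{equation}\label{eq:flat}
 x_n\in(j_n,j_n+1)\ \text{ for large $n$},\qquad
 \frac{y_n}{\dist(x_n,\Z)}\to0.
\end{equation}
In particular, $y_n\to0$. For $r>0$, write $V_n(r)=[x_n-ry_n,x_n+ry_n]$. We will find
an interval of fixed level that is carried along inside these shrinking windows.

We first fix two constants, which depend only on $C_0$. Let $I_-,I,I_+$ be
consecutive intervals of the same level $m\ge3$. By (c), there is $\delta>0$ such
that
\begin{equation}\label{eq:delta}
 I\cap V_n(2)\ne\emptyset,\quad 2y_n\le|I|\le4y_n
 \quad\Longrightarrow\quad\omega(w_n,I_\pm)\ge\delta.
\end{equation}
Conversely, suppose that $\omega(w_n,I_\pm)\ge\delta$. Then both $I_-$ and $I_+$ meet
$V_n(1/\delta)$, so this window contains $I$. With $R=(1+2C_0)/\delta$, property (c)
gives
\begin{equation}\label{eq:R}
 \omega(w_n,I_\pm)\ge\delta\quad\Longrightarrow\quad I_-\cup I\cup I_+\subset V_n(R).
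\end{equation}

The map $\Phi_{j_n}$ is univalent on $D(x_n,\dist(x_n,\Z))$. By \eqref{eq:flat} and
Koebe's theorem, it is asymptotically affine on $D(x_n,2y_n)$. So there is $N$ such
that, for all $n\ge N$,
\begin{equation}\label{eq:windows}
 V_n(R)\subset(j_n,j_n+1)\qquad\text{and}\qquad g(V_n(1))\subset V_{n+1}(2).
\end{equation}

Choose $m\ge3$ with $\ell_m\le|h(V_N(1))|$. As $y_n\to0$, there is a first $k>N$ with
$|h(V_k(1))|<\ell_m$. The window $V_{k-1}(1)$ contains an interval of level $m$. By
\eqref{eq:windows}, so does $V_k(2)$, and this interval has length at most $4y_k$. On
the other hand, the interval of level $m$ with left endpoint $x_k-y_k$ has length
greater than $2y_k$. Sliding one into the other, we find an interval $I$ of level $m$
with left endpoint in $V_k(2)$ and $2y_k\le|I|\le4y_k$. Let $I_\pm$ be its neighbors.

We claim that, for all $n\ge k$,
\[
 \omega\bigl(w_n,\,g^{n-k}(I_\pm)\bigr)\ge\delta.
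\]
For $n=k$, this is \eqref{eq:delta}. Assume it for some $n$. By \eqref{eq:R} and
\eqref{eq:windows}, the intervals $g^{n-k}(I_\pm)$ lie in $(j_n,j_n+1)$, where
$\Phi_{j_n}=g$. Lemma \ref{lem:classical}(3) then gives the claim for $n+1$.

By \eqref{eq:R}, each window $V_n(R)$ with $n\ge k$ contains an interval of level
$m$. This is impossible, since $y_n\to0$ and $h$ is uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deep}]
First let $f=f_\theta$, and consider $\kappa=\rho_H/\rho_K$ on $\Omega$. As $f$ is a
local isometry for $\rho_K$, every backward orbit in $\Omega$ satisfies
\[
 \kappa(z_{-n})=\kappa(z_0)\prod_{k<n}\|\Phi_{j_k}'(w_k)\|.
\]
Let $A\subset\Omega$ be the closed annulus between an equipotential and its image. By
Proposition \ref{prop:contraction}, the continuous functions
$\z\mapsto\kappa(z_{-n})$ decrease to zero on the compact set $\pi_0^{-1}(A)$. By
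Dini's theorem, they do so uniformly. Every point of $\Omega$ close to $K$ reaches
$A$ after many iterates, so $\kappa(z)\to0$ as $z\to K$. By Lemma
\ref{lem:classical}(1), this is \eqref{eq:deep} for $X=H$. Hence $H$ is uniformly
deep, and so is $P\subset H$.

Now let $f(z)=z^2+c$ have an irrationally indifferent cycle of period $p$, and let
$\chi$ and $f_\theta$ be as in Section \ref{sec:prelim}. The map $\chi^{-1}$ is
quasisymmetric near $K(f_\theta)$ and takes this set into $K$. So $X=\chi^{-1}(H)$ is
uniformly deep in $K$. Since $P\subset\bigcup_{i<p}f^i(X)$, it remains to see that
$f$ preserves uniform depth.

Let $x\in K$ and $z\notin K$. Choose the preimage $w$ of $z$ with $|w-x|\le|w+x|$, and
let $u\in K$ be closest to $w$. Then $|u+w|\le|w-x|+2|w|\le3|w+x|$. Therefore
\[
 \frac{\dist(z,K)}{|z-f(x)|}\le\frac{|u-w|\,|u+w|}{|w-x|\,|w+x|}
 \le3\,\frac{\dist(w,K)}{|w-x|}.
\]
As $|w-x|^2\le|z-f(x)|$, the image of a uniformly deep set is uniformly deep.
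\end{proof}

\section{Parabolicity and Local Compactness}\label{sec:lamination}

In this section, $f$ is a polynomial whose finite critical points lie in $J$. For a
backward orbit $\z$ in $\Omega$, put
\[
 \lambda_n(\z)=\frac1{(f^n)'(z_{-n})},\qquad
 R_n(\z)=\frac{\dist(z_{-n},P)}{|\lambda_n(\z)|}.
\]
We have $\rho_K(z_{-n})|\lambda_n|=\rho_K(z_0)$. By Lemma \ref{lem:classical}(1),
$|\lambda_n|\asymp\dist(z_{-n},K)$ as long as $z_0$ stays in a compact subset of
$\Omega$. In view of \eqref{eq:deep},
\begin{equation}\label{eq:Rn}
 \begin{gathered}
 \text{$P$ is uniformly deep if and only if $R_n\to\infty$ uniformly}\\
 \text{on $\pi_0^{-1}(A)$ for every compact $A\subset\Omega$.}
 \end{gathered}
\end{equation}

For $a\in\Omega$, let $\Fib_a=\pi_0^{-1}(a)$. If the leaf of $t\in\Fib_a$ is
parabolic, let $\varphi_t:\C\to L(t)$ be the isomorphism with $\varphi_t(0)=t$ and
$(\pi_0\circ\varphi_t)'(0)=1$.

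\begin{lem}[Continuity of the affine structure]\label{lem:continuity}
Suppose that $P$ is uniformly deep, and let $a\in\Omega$. Then $L(t)$ is parabolic
for all $t\in\Fib_a$. For each $m$, the entire function $\pi_{-m}\circ\varphi_t$
depends continuously on $t$.
\end{lem}

\begin{proof}
Let $t=(z_0,z_{-1},\dots)$. The disk of radius $R_n|\lambda_n|$ around $z_{-n}$ misses
$P$. So there is an injective holomorphic map $\sigma_{t,n}:D(0,R_n)\to L(t)$ with
\[
 \sigma_{t,n}(0)=t,\qquad\pi_{-n}(\sigma_{t,n}(w))=z_{-n}+\lambda_nw.
\]
It satisfies $(\pi_0\circ\sigma_{t,n})'(0)=1$. Since $R_n\to\infty$, the Schwarz lemma
shows that $L(t)$ is not hyperbolic.

The map $u_{t,n}=\varphi_t^{-1}\circ\sigma_{t,n}$ is univalent on $D(0,R_n)$, fixes
$0$ and has derivative $1$ there. Now let $t_k\to t$ in $\Fib_a$. There are
$n_k\to\infty$ such that $\pi_{-n_k}(t_k)=\pi_{-n_k}(t)$. For $n_k\ge m$, it follows
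that
\[
 \pi_{-m}\circ\varphi_{t_k}\circ u_{t_k,n_k}=\pi_{-m}\circ\varphi_t\circ u_{t,n_k}
 \qquad\text{on }D(0,R_{n_k}).
\]
By Koebe's theorem, $u_{t_k,n_k}$, $u_{t,n_k}$ and their inverses converge to the
identity, locally uniformly on $\C$. Hence
$\pi_{-m}\circ\varphi_{t_k}\to\pi_{-m}\circ\varphi_t$.
\end{proof}

Let $\X=\Nf\setminus(\hat Q\cup\{\hat\infty\})$. This is an open subset of a compact
metrizable space, so it is locally compact.

\begin{lem}[Regular and parabolic points]\label{lem:regular}
If $P$ is uniformly deep, then $\Rf=\Nf\setminus(\hat P\cup\{\hat\infty\})$ and
$\Afn=\X$.
\end{lem}

\begin{proof}
Suppose that $\hat x\in\hat P$ is regular. After a shift, some disk around $x_0$ is
univalent along $\hat x$. Since $x_0\in J$, this disk contains a point
$z_0\in\Omega$. Let $\z$ be the backward orbit of $z_0$ that follows the pullbacks of
the disk. By Koebe's theorem, $|z_{-n}-x_{-n}|=O(|\lambda_n(\z)|)$. So $R_n(\z)$ is
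bounded, contradicting \eqref{eq:Rn}. This proves the first statement.

If $\z\in\X$, then $z_{-m}$ belongs to the domain $\C\setminus Q$ for some $m$. Choose
a simply connected subdomain that contains $z_{-m}$ and a point $a\in\Omega$. Lifting
it, we see that the leaf of $\hat f^{-m}(\z)$ meets $\Fib_a$. Hence $L(\z)$ is
parabolic.

Conversely, a parabolic leaf contains a point over $\Omega$, by Liouville's theorem.
Suppose that it also contains a point of $\hat Q$, and join the two by a path
$\alpha$ in the leaf. Each $\pi_{-n}\circ\alpha$ has one endpoint in $Q$ and the other
outside, so it meets $\partial Q\subset P$. The compact sets
$\{s:\pi_{-n}(\alpha(s))\in P\}$ are thus nonempty, and they decrease with $n$. So
$\alpha$ passes through $\hat P$, which contradicts the first statement.
\end{proof}

\begin{prop}[Topology of the lamination]\label{prop:homeo}
If $P$ is uniformly deep, then $\iota:\X\to\Af$ is a homeomorphism.
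\end{prop}

\begin{proof}
Since $e\circ\iota=\id$ and $e$ is continuous, it suffices to show that $\iota$ is
continuous and surjective.

\emph{Continuity.} Let $B\subset\C\setminus Q$ be a simply connected domain
containing a point $a\in\Omega$. The open sets $\hat f^m(\pi_0^{-1}(B))$ cover $\X$ as
$m$ and $B$ vary, so it is enough to consider $\pi_0^{-1}(B)\cong B\times\Fib_a$. For
$t\in\Fib_a$, let $\sigma_t:B\to L(t)$ be the section of $\pi_0$ through $t$, and put
$b_t=\varphi_t^{-1}\circ\sigma_t$.

The maps $b_t$ are univalent, with $b_t(a)=0$ and $b_t'(a)=1$, so they form a normal
family. Let $t_k\to t$. By Lemma \ref{lem:continuity}, any limit $b$ of $b_{t_k}$
satisfies $\pi_0\circ\varphi_t\circ b=\id$ and $b(a)=0$. This forces $b=b_t$ near $a$,
and hence on $B$. So $b_t$ depends continuously on $t$. The point
$\iota(\sigma_t(z))$ is represented by the functions
\[
 w\mapsto\pi_{-m}\bigl(\varphi_t(w+b_t(z))\bigr),\qquad m\ge0,
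\]
and these depend continuously on $(z,t)$.

\emph{Surjectivity.} Let $\hat\psi\in\Af$ be the limit of $\iota(\z^k)$. Since
$\U\to\Ua$ is open, we can choose isomorphisms $\varphi^k:\C\to L(\z^k)$ with
$\varphi^k(0)=\z^k$ such that $\pi_0\circ\varphi^k$ converges in $\U$. The limit
$\psi$ is a nonconstant entire function. Pick $b$ with $a:=\psi(b)\in\Omega$ and
$\psi'(b)\ne0$.

By Hurwitz's theorem, there are $b_k\to b$ with $t_k:=\varphi^k(b_k)\in\Fib_a$. Passing
to a subsequence, we may assume that $t_k\to t$. Now
\[
 \varphi^k(w)=\varphi_{t_k}\bigl(\mu_k(w-b_k)\bigr),\qquad
 \mu_k=(\pi_0\circ\varphi^k)'(b_k)\to\mu:=\psi'(b).
\]
By Lemma \ref{lem:continuity}, $\pi_{-m}\circ\varphi^k$ converges to
$w\mapsto\pi_{-m}(\varphi_t(\mu(w-b)))$ for every $m$. As $\Ua$ is Hausdorff,
$\hat\psi=\iota(\varphi_t(-\mu b))$.
\end{proof}

It remains to recover depth from the type of the leaves.

\begin{lem}[Parabolicity implies depth]\label{lem:converse}
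Suppose that all points of $\hat P$ are irregular, and that all leaves meeting the
Julia set are parabolic. Then $P$ is uniformly deep.
\end{lem}

\begin{proof}
Repelling cycles are regular, so $P\ne J$. Take a disk around a point of $J$ that
misses $P$. Any point of $\Omega$ can be joined to this disk by a path in $\Omega$, and
both the path and the disk lift along every backward orbit. So the leaf of each
backward orbit $\z$ in $\Omega$ meets the Julia set, and is parabolic.

Fix such a $\z$ and $R>0$, and put $\psi_n=\pi_{-n}\circ\varphi_{\z}$ and
$D=\overline{D(0,R)}$. The compact sets $D\cap\psi_n^{-1}(P)$ decrease. Their
intersection is empty, because the leaf avoids $\hat P$. So $\psi_n(D)$ misses $P$ for
large $n$, and then $\psi_n$ is locally injective near $D$. For these $n$, the sets
\[
 \{(w,w')\in D\times D:\ w\ne w',\ \psi_n(w)=\psi_n(w')\}
\]
are compact and decrease, again with empty intersection. Thus, for large $n$, the map
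$\psi_n$ is injective on $D$ and omits $P$ there. Since $\psi_n'(0)=\lambda_n$, Koebe's
theorem gives $R_n(\z)\ge R/4$. Hence $R_n\to\infty$ pointwise.

The univalent pullbacks of a disk that misses $P$ also miss $P$. By Koebe's theorem,
$R_{n'}\ge R_n/4$ whenever $n'\ge n$. Let $A\subset\Omega$ be compact and $M>0$.
Finitely many of the open sets $\{R_n>4M\}$ cover $\pi_0^{-1}(A)$, so $R_{n'}>M$ on
this set for all large $n'$. Now apply \eqref{eq:Rn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Lemma \ref{lem:regular} and Proposition \ref{prop:homeo}, (a) implies (c). By
Theorem \ref{thm:KLR}, (c) implies (b). By Lemma \ref{lem:converse}, (b) implies (a).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:type}]
Let $f$ be a neutral quadratic polynomial. By Theorem \ref{thm:deep}, $P$ is uniformly
deep. Proposition \ref{prop:homeo} identifies $\Af$ with the open set $\X\subset\Nf$,
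which proves Theorem \ref{thm:main}.

By Lemma \ref{lem:regular}, the irregular backward orbits in $\C$ are those in
$\hat P$, and the hyperbolic leaves make up $\hat Q\setminus\hat P$. By Lemma
\ref{lem:Q}, and since $P\subset J$, the latter set is the invariant lift of the cycle
of Siegel disks. It is empty in the Cremer case. This proves Theorem \ref{thm:type}.
\end{proof}

\end{document}
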